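\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\Prim}{\mathrm{P}}
\newcommand{\cocy}{\mathrm{Z}^2(\Omega A)}
\newcommand{\cobo}{\mathrm{B}^2(\Omega A)}
\newcommand{\coho}{\mathrm{H}^2(\Omega A)}
\newcommand{\EL}{\mathcal E^2}
\newcommand{\HG}{\mathcal H^2}
\newcommand{\CH}{\mathscr X}
\newcommand{\Dat}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Connected Hopf algebras with large abelian primitive spaces]
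{A short proof of the classification of connected Hopf algebras with large abelian primitive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's classification of the connected Hopf algebras of dimension $p^{d+1}$ whose primitive space is abelian of dimension $d$, over an arbitrary field of characteristic $p$. We map a skew polynomial ring to such a Hopf algebra and test injectivity, in degrees less than $p$, on primitive elements. This one step gives a basis, the defining relation and all changes of generator, and the classification by orbits in a cohomology group follows. The same argument classifies the associated Hopf algebra extensions.
\end{abstract}

\maketitle

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
A finite-dimensional connected Hopf algebra over a field of characteristic zero is one-dimensional. In characteristic $p$ there are many, among them the restricted enveloping algebras and the algebras of functions on finite $p$-groups. Over an algebraically closed field, those of dimension $p^2$ were listed by Wang \cite{Wa1}, and those of dimension $p^3$, for odd $p$, by Nguyen, Wang and Wang \cite{NWW1,NWW2}. The last part of that list depends on a theorem of Wang \cite{Wa2}. It classifies, in every dimension, the connected Hopf algebras whose primitive elements generate a commutative subalgebra of index $p$.

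Throughout, $k$ is an arbitrary field of characteristic $p>0$, and our notation for Hopf algebras is that of \cite{Mo}. A coalgebra is \emph{connected} if its coradical has dimension one. For a bialgebra $H$ we put $H^+=\ker\e$ and
\[
\partial y=y\otimes 1+1\otimes y-\Delta(y),\qquad y\in H.
\]
The kernel of $\partial$ is the \emph{primitive space} $\Prim(H)$, a restricted Lie algebra under commutators and $p$-th powers. The restricted enveloping algebra of $\fl$ is written $u(\fl)$.

\begin{definition}
The class $\CH$ consists of the connected Hopf algebras $H$ such that, for some $d\ge1$, $\dim H=p^{d+1}$ and $\Prim(H)$ is abelian of dimension $d$.
\end{definition}

Our aim is to derive Wang's classification of $\CH$, Theorem \ref{T:main} below, from textbook facts. We first describe the Hopf algebras that occur in it. Let $\fh\ne0$ be a finite-dimensional abelian restricted Lie algebra and let $A=u(\fh)$. The $2$-cocycles and $2$-coboundaries of the cobar construction on $A$ are
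\[
\cocy=\{\chi\in A^+\otimes A^+\mid(\partial\otimes1)\chi=(1\otimes\partial)\chi\},\qquad \cobo=\partial(A^+),
\]
with quotient $\coho$. Let
\[
f(z)=z^{p^n}+\lambda_{n-1}z^{p^{n-1}}+\dots+\lambda_0z,\qquad n\ge1,\quad\lambda_i\in k,
\]
let $B=k[z]/(f(z))$ with $z$ primitive, and put $\fg=\Prim(B)$. A derivation $\delta$ of $A$ acts on $A\otimes A$ as $\delta\otimes1+1\otimes\delta$. Together with $f$ it determines additive operators $D_i$ and $\Phi$ on both algebras (Definition \ref{D:Phi}). The classification needs only the case $n=1$, in which $f(z)=z^p+\lambda z$ and
\[
\Phi(t)=t^p+\delta^{p-1}(t)+\lambda t.
\]

\begin{definition}\label{D:datum}
A \emph{datum} over $A$ is a quadruple $\Dat=(f,\delta,\Theta,\chi)$, where $\delta$ is a derivation of $A$ with $\delta(\fh)\subseteq\fh$, $\Theta\in A^+$, $\chi\in\cocy$, and
\begin{equation}\label{E:datum}
f(\delta)=0,\qquad\delta(\Theta)=0,\qquad\Phi(\chi)=\partial\Theta.
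\end{equation}
The algebra $u(\Dat)$ is generated by $A$ and a variable $x$, with relations
\[
[x,a]=\delta(a)\quad(a\in A),\qquad f(x)+\Theta=0.
\]
We set $\Delta(x)=x\otimes1+1\otimes x+\chi$ and $\e(x)=0$.
\end{definition}

An \emph{extension} of $A$ by $B$ is a finite-dimensional Hopf algebra $H\supseteq A$ with a Hopf algebra surjection $\pi:H\to B$ whose kernel is $A^+H$. It is \emph{cocentral} if $(\pi\otimes1)\Delta=(\pi\otimes1)\Delta^{\mathrm{op}}$.

\begin{thm}[{\cite[Theorem 0.4]{Wa2}}]\label{T:constr}
Let $\Dat$ be a datum over $A$.
\begin{itemize}
\item[(a)] $u(\Dat)$ is a connected Hopf algebra containing $A$, and $\dim u(\Dat)=p^n\dim A$.
\item[(b)] The assignment $x\mapsto z$ makes $u(\Dat)$ a cocentral extension of $A$ by $B$.
\item[(c)] $\Prim(u(\Dat))=\fh$ exactly when the classes of $\chi=D_0(\chi),\dots,D_{n-1}(\chi)$ in $\coho$ are linearly independent.
\end{itemize}
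\end{thm}

Now let $n=1$. A \emph{type} is a triple $T=(\fg,\fh,\rho)$, where $\fg=kz$ with $z^p+\lambda z=0$, and $z$ acts on $\fh$ by the restriction $\rho_z$ of a derivation $\delta$ as above with $\delta^p+\lambda\delta=0$; see Remark \ref{R:type}. An isomorphism from $T$ to $T'$ is a pair $(\gamma,g)$, where $\gamma\in k^\times$ and $g:\fh\to\fh'$ is an isomorphism of restricted Lie algebras, extended to $A\to A'$, such that
\begin{equation}\label{E:typeiso}
\lambda'=\gamma^{p-1}\lambda,\qquad\delta'=\gamma\,g\delta g^{-1}.
\end{equation}
In other words, identifying $z'$ with $\gamma z$ and $\fh'$ with $\fh$ matches the $p$-maps and the actions. For a fixed type $T$, form the additive groups
\begin{align*}
\EL(B,A)&=\{(\Theta,\chi)\in A^+\times\cocy\mid\delta(\Theta)=0,\ \Phi(\chi)=\partial\Theta\},\\
\HG(B,A)&=\EL(B,A)\big/\{(\Phi(t),\partial t)\mid t\in A^+\}.
\end{align*}
The classes with $\chi\in\cobo$ form a subgroup $\HG(\fg,\fh)$. The group $\Aut(T)$ acts on the complement $\HG(T)=\HG(B,A)\setminus\HG(\fg,\fh)$ by
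\begin{equation}\label{E:action}
(\gamma,g)\cdot(\Theta,\chi)=\big(\gamma^pg(\Theta),\ \gamma(g\otimes g)(\chi)\big).
\end{equation}
We check in Section \ref{S:main} that the quotient and the action are well defined. A datum with $n=1$ is just a type together with an element of $\EL(B,A)$, so we also write $u(T,\Theta,\chi)$ for $u(\Dat)$. A member of $\CH$ has \emph{type $T$} if it is isomorphic to some $u(T,\Theta,\chi)$.

\begin{thm}[{\cite[Theorem 0.6]{Wa2}}]\label{T:main}
Every member of $\CH$ has a type, which is unique up to isomorphism. For each $T$, the map $(\Theta,\chi)\mapsto u(T,\Theta,\chi)$ induces a bijection from $\HG(T)/\Aut(T)$ to the set of isomorphism classes in $\CH$ of type $T$. These maps combine to a bijection
\[
\coprod_T\HG(T)/\Aut(T)\longrightarrow\{\text{isomorphism classes in }\CH\},
\]
with one $T$ taken from each isomorphism class of types.
\end{thm}

The groups themselves classify extensions. The type of an extension is recalled in Section \ref{S:ext}.

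\begin{thm}[{\cite[Theorem 0.5]{Wa2}}]\label{T:ext}
Fix a type $T=(\fg,\fh,\rho)$.
\begin{itemize}
\item[(a)] $\HG(\fg,\fh)$ classifies, up to equivalence, the restricted Lie algebra extensions of $\fh$ by $\fg$ that induce $\rho$.
\item[(b)] $\HG(B,A)$ classifies, up to equivalence, the extensions of $A$ by $B$ of type $T$.
\end{itemize}
\end{thm}

All three theorems are Wang's, and our contribution is the proof. In \cite{Wa2}, a member $H$ of $\CH$ is first shown to be an extension, by results of \cite{Wa1} that depend on the structure theorem for finite connected group schemes. The extension is then given a presentation by means of the normal basis theorem, crossed products and Hofstetter's abelian matched pairs \cite{Ho}. The dimension of $u(\Dat)$ comes from the diamond lemma. The later account in \cite{NWW2} builds on \cite{Wa2}.

Our proof of Theorem \ref{T:main} uses none of these tools. The coradical filtration supplies an element $x\in H$, and with it a map from the skew polynomial ring $A[x;\delta]$ to $H$. The polynomials of degree less than $p$ form a connected coalgebra whose primitive elements lie in $A+kx$. The map is visibly injective on $A+kx$. It is therefore injective on the whole of this coalgebra, and maps it onto $H$ by dimension. The relation for $x^p$ and the list of all other choices of $x$ follow at once.

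Several ingredients are borrowed, and are proved again below. The bialgebra $A[x;\delta]$, the formula for $\Delta(x^{p^i})$ and the rule for changing $x$ appear in \cite[Section 3, Lemmas 2.2 and 4.7]{Wa2}. Lemma \ref{L:key} is the coefficient comparison of \cite[Theorem 4.5]{Wa1}. There it is made in $H$, after a basis has been found; we make it in $A[x;\delta]$ and obtain the basis from it. The elements with $\partial y\in A\otimes A$ were studied as relative primitives by Masuoka \cite{Ma}. Hopf structures on skew polynomial rings are treated in \cite{Pa,BOZZ}. Their quotients describe pointed Hopf algebras of rank one in \cite{WYC}, and certain connected Hopf algebras of dimensions $p^2$ and $p^3$ in \cite{BZ}. Recently Xiong \cite{Xi} classified pointed Hopf algebras over a Hopf subalgebra of index two with the same coradical, also by orbits under changes of generator. His setting includes $\CH$ when $k$ is algebraically closed and $p=2$, and his proof uses Hopf modules and the diamond lemma.

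Section \ref{S:pre} lists the standard facts that we need. Sections \ref{S:constr}, \ref{S:main} and \ref{S:ext} prove Theorems \ref{T:constr}, \ref{T:main} and \ref{T:ext}, in that order. We do not revisit the computation of the orbits or the application to semisimple Hopf algebras in \cite[Sections 6 and 7]{Wa2}.

\section{Preliminary results}\label{S:pre}
We use the following standard facts.
\begin{itemize}
\item[(F1)] A connected coalgebra $C$ is the union of its coradical filtration $k1=C_0\subseteq C_1\subseteq\cdots$, and $\partial(C_m)\subseteq C_{m-1}\otimes C_{m-1}$ for $m\ge1$ \cite[Theorem 5.2.2, Lemma 5.3.2]{Mo}.
\item[(F2)] If a coalgebra is an increasing union of subspaces $F_m$ with $\Delta(F_m)\subseteq\sum_iF_i\otimes F_{m-i}$, then its coradical lies in $F_0$ \cite[Lemma 5.3.4]{Mo}.
\item[(F3)] A connected bialgebra has an antipode \cite[Lemma 5.2.10]{Mo}.
\item[(F4)] If $\fl$ is a finite-dimensional restricted Lie algebra, then $u(\fl)$ is connected of dimension $p^{\dim\fl}$, and $\Prim(u(\fl))=\fl$ \cite[Chapter V, \S7]{Ja}, \cite[\S5.5]{Mo}.
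\end{itemize}

\begin{lem}\label{L:conn}
Let $C$ be a connected coalgebra.
\begin{itemize}
\item[(a)] If $C'$ is a nonzero proper subcoalgebra, then some $x\in C^+\setminus C'$ has $\partial x\in C'\otimes C'$.
\item[(b)] A coalgebra map $\varphi$ on $C$ that is injective on $\Prim(C)$ is injective.
\end{itemize}
\end{lem}
\begin{proof}
Both parts are well-known consequences of (F1). For (a), take the least $m$ with $C_m\not\subseteq C'$, choose $x\in C_m\setminus C'$, and subtract $\e(x)1$. For (b), suppose that $0\ne y\in C_m\cap\ker\varphi$ with $m$ least. Then $m\ge1$, and $\varphi\otimes\varphi$ kills $\partial y$ but is injective on $C_{m-1}\otimes C_{m-1}$. So $y$ is primitive, a contradiction.
\end{proof}

By (b) and (F4), $u(\Prim(H))$ embeds in $H$ for every finite-dimensional Hopf algebra $H$. We also note the identity
\begin{equation}\label{E:coassoc}
(\Delta\otimes1-1\otimes\Delta)\Delta(y)=(\partial\otimes1-1\otimes\partial)\partial y,
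\end{equation}
which holds by expansion for any linear map $\Delta$ with $\Delta(1)=1\otimes1$. In a bialgebra $H\supseteq A$ we have $\partial(H^+)\subseteq H^+\otimes H^+$. Hence, if $y\in H^+$ and $\partial y\in A\otimes A$, then $\partial y\in\cocy$.

\begin{definition}\label{D:Phi}
On a commutative algebra with a derivation $\delta$, put
\[
D_0(t)=t,\qquad D_{i+1}(t)=D_i(t)^p+\delta^{p^i(p-1)}(D_i(t)),\qquad\Phi=D_n+\sum_{i<n}\lambda_iD_i.
\]
\end{definition}

\begin{lem}\label{L:Jac}
Let $K$ be a commutative subalgebra of an algebra $E$. Let $y\in E$ satisfy $[y,K]\subseteq K$, and put $\delta=(\ad y)|_K$. Then, for $t\in K$,
\[
[f(y),t]=f(\delta)(t),\qquad(y+t)^{p^i}=y^{p^i}+D_i(t),\qquad f(y+t)=f(y)+\Phi(t).
\]
\end{lem}
\begin{proof}
Jacobson's formulas \cite[Chapter V, \S7]{Ja} state that $\ad(y^p)=(\ad y)^p$ and that $(y+t)^p=y^p+t^p+\sum_{j=1}^{p-1}s_j$, where $js_j$ is the coefficient of $\tau^{j-1}$ in $(\ad(\tau t+y))^{p-1}(t)$. The first formula gives the first identity. Since $K$ is commutative, $(\ad(\tau t+y))^{p-1}(t)=\delta^{p-1}(t)$, so
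\[
(y+t)^p=y^p+t^p+\delta^{p-1}(t).
\]
Applying this to $y^{p^i}$ and $D_i(t)$ proves the second identity by induction, and the third follows.
\end{proof}

\begin{remark}\label{R:type}
In \cite{Wa2}, data and types are stated in terms of an \emph{algebraic representation} $\rho$ of $\fg$ on $\fh$. As $\fh$ is abelian, this is a restricted representation by operators that kill every $h^{[p]}$. It amounts to one such operator $\rho_z$ with $f(\rho_z)=0$. Since $A=\mathrm{Sym}(\fh)/(h^p-h^{[p]})$, an operator on $\fh$ extends to a derivation $\delta$ of $A$ exactly when it kills every $h^{[p]}$. Then $f(\delta)$ is also a derivation, so it vanishes exactly when $f(\rho_z)$ does. Our data and types are therefore those of \cite{Wa2}.
\end{remark}

\section{A skew polynomial construction}\label{S:constr}
In this section we fix a derivation $\delta$ of $A$ with $\delta(\fh)\subseteq\fh$, and a cocycle $\chi\in\cocy$. We have $\Delta\delta=\delta\Delta$ and $\e\delta=0$, by the Leibniz rule and because both hold on $\fh$. The first lemma shows that the conditions \eqref{E:datum} make $f(x)+\Theta$ central and primitive.

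\begin{lem}\label{L:ident}
Let $x$ be an element of a bialgebra $E\supseteq A$ with $[x,a]=\delta(a)$ for $a\in A$ and $\partial x=-\chi$. Then $\partial(x^{p^i})=-D_i(\chi)$. Moreover, if $\Theta\in A^+$ and $X=f(x)+\Theta$, then
\[
[X,a]=f(\delta)(a),\qquad[x,X]=\delta(\Theta),\qquad\partial X=\partial\Theta-\Phi(\chi).
\]
\end{lem}
\begin{proof}
For the commutators, use Lemma \ref{L:Jac} with $K=A$ and $y=x$. For the coproducts, use it in $E\otimes E$ with $K=A\otimes A$, $y=x\otimes1+1\otimes x$ and $t=\chi$.
\end{proof}

Let $R=A[x;\delta]$ be the skew polynomial ring. It is generated by $A$ and $x$ with relations $[x,a]=\delta(a)$, and it is a free left $A$-module on $1,x,x^2,\dots$. Put $F_m=\bigoplus_{i\le m}Ax^i$, so that $F_iF_j\subseteq F_{i+j}$.

\begin{lem}\label{L:R}
The formulas $\Delta(x)=x\otimes1+1\otimes x+\chi$ and $\e(x)=0$ make $R$ a connected bialgebra containing $A$. Every $F_m$ is a subcoalgebra.
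\end{lem}
\begin{proof}
As $A\otimes A$ is commutative, $[\Delta(x),\Delta(a)]=\delta\Delta(a)=\Delta\delta(a)$. Together with $\e\delta=0$, this shows that $\Delta$ and $\e$ extend to algebra maps on $R$. The counit axiom holds on $x$ because $\chi\in A^+\otimes A^+$, and coassociativity holds on $x$ by \eqref{E:coassoc}. By multiplicativity, $\Delta(F_m)\subseteq\sum_iF_i\otimes F_{m-i}$. Since $F_0=A$ is connected, (F2) applies.
\end{proof}

\begin{lem}\label{L:key}
If $y\in F_{p^n-1}$ and $\partial y\in A\otimes A$, then $y\in A+\sum_{i<n}kx^{p^i}$.
\end{lem}
\begin{proof}
Suppose that $y$ has leading term $ax^m$ with $m\ge1$. The left $A\otimes A$-module $R\otimes R$ is free on the $x^i\otimes x^j$. The terms of $\partial y$ with $i+j=m$ must vanish, so
\[
\Delta(a)\sum_{i=0}^m\binom mi x^i\otimes x^{m-i}=ax^m\otimes1+1\otimes ax^m.
\]
The coefficient of $x^m\otimes1$ gives $\Delta(a)=a\otimes1$, whence $a=\e(a)\in k^\times$. It follows that $p$ divides $\binom mi$ for $0<i<m$, so $m$ is a power of $p$. By Lemma \ref{L:ident}, $y-ax^m$ again satisfies the hypothesis, and we finish by induction on $m$.
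\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:constr}}]
(a) By Lemma \ref{L:ident}, $X=f(x)+\Theta$ is central and primitive in $R$. So $u(\Dat)=R/RX$ is a bialgebra. Since $X$ is monic of degree $p^n$, division with remainder gives $R=F_{p^n-1}\oplus RX$. Thus
\begin{equation}\label{E:trunc}
F_{p^n-1}\longrightarrow u(\Dat)
\end{equation}
is an isomorphism of coalgebras. This gives the dimension and connectedness, and (F3) gives the antipode.

(b) Since $\delta(A)\subseteq A^+$, the subspace $A^+R$ is an ideal of $R$, with quotient $k[z]$. The image of $X$ is $f(z)$ and that of $\chi$ is $0$. Hence $u(\Dat)/A^+u(\Dat)=B$ as Hopf algebras. The algebra maps $(\pi\otimes1)\Delta$ and $(\pi\otimes1)\Delta^{\mathrm{op}}$ agree on $A$ and on $x$, so they are equal.

(c) Each $D_i(\chi)=-\partial(x^{p^i})$ is a cocycle. By \eqref{E:trunc} and Lemma \ref{L:key}, the primitive elements of $u(\Dat)$ are the sums
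\[
t+\sum_{i<n}\mu_ix^{p^i}\quad(t\in A^+,\ \mu_i\in k)\qquad\text{with}\qquad\partial t=\sum_{i<n}\mu_iD_i(\chi).
\]
Those with all $\mu_i=0$ form $\fh$. There are others exactly when a nontrivial linear combination of the $D_i(\chi)$ is a coboundary.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}
From now on $n=1$, and we write a datum as $(\lambda,\delta,\Theta,\chi)$.

\begin{definition}
Let $H\supseteq A$ be a Hopf algebra of dimension $p\dim A$. A \emph{coordinate} of $H$ is an element $x\in H^+\setminus A$ such that $\partial x\in A\otimes A$ and $[x,\fh]\subseteq\fh$.
\end{definition}

\begin{prop}\label{P:coord}
Let $x$ be a coordinate of $H$, and put $\delta=(\ad x)|_A$ and $\chi=-\partial x$.
\begin{itemize}
\item[(a)] There are unique $\lambda\in k$ and $\Theta\in A^+$ with $x^p+\lambda x+\Theta=0$. The quadruple $\Dat(x)=(\lambda,\delta,\Theta,\chi)$ is a datum, and there is a Hopf algebra isomorphism $u(\Dat(x))\to H$ that fixes $A$ pointwise and sends the variable to $x$.
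\item[(b)] The coordinates of $H$ are the elements $\gamma(x+t)$ with $\gamma\in k^\times$ and $t\in A^+$, and
\[
\Dat(\gamma(x+t))=\big(\gamma^{p-1}\lambda,\ \gamma\delta,\ \gamma^p(\Theta-\Phi(t)),\ \gamma(\chi-\partial t)\big).
\]
\end{itemize}
\end{prop}
\begin{proof}
(a) By \eqref{E:coassoc}, $\chi$ is a cocycle. So we may form $R$, and there is a bialgebra map $\varphi:R\to H$ that fixes $A$ and sends the variable to $x$. By Lemma \ref{L:key}, the primitive elements of the connected coalgebra $F_{p-1}$ lie in $A\oplus kx$. On this subspace $\varphi$ is injective, because $x\notin A$. By Lemma \ref{L:conn}(b), $\varphi$ is injective on $F_{p-1}$. Comparing dimensions, we see that $\varphi:F_{p-1}\to H$ is an isomorphism of coalgebras. Lemma \ref{L:key} therefore holds in $H$:
\begin{equation}\label{E:rel}
\{y\in H^+\mid\partial y\in A\otimes A\}=A^+\oplus kx.
\end{equation}
By Lemma \ref{L:ident}, $x^p$ belongs to this space, which gives $\lambda$ and $\Theta$. The same lemma, applied in $H$ with $X=0$, gives the three conditions \eqref{E:datum}. Finally $\varphi$ factors through $u(\Dat(x))$, and the induced map is bijective by \eqref{E:trunc}.

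(b) The list of coordinates follows from \eqref{E:rel}, since $t$ commutes with $A$. By Lemma \ref{L:Jac},
\[
(x+t)^p+\lambda(x+t)+\Theta-\Phi(t)=0.
\]
Multiplying by $\gamma^p$ gives the first and third entries. The other two depend linearly on the coordinate.
\end{proof}

\begin{cor}\label{C:iso}
Let $\Dat=(\lambda,\delta,\Theta,\chi)$ be a datum over $A$, and let $g:\fh\to\fh'$ be an isomorphism of restricted Lie algebras. The quadruples
\begin{equation}\label{E:change}
\big(\gamma^{p-1}\lambda,\ \ \gamma\,g\delta g^{-1},\ \ \gamma^pg(\Theta-\Phi(t)),\ \ \gamma(g\otimes g)(\chi-\partial t)\big),\qquad\gamma\in k^\times,\ t\in A^+,
\end{equation}
are data over $A'=u(\fh')$. They are exactly the data $\Dat'$ for which $g$ extends to a Hopf algebra isomorphism $u(\Dat)\to u(\Dat')$.
\end{cor}
\begin{proof}
Identify $A'$ with $A$ through $g$. The variable $x$ is a coordinate of $u(\Dat)$ with datum $\Dat$, so by Proposition \ref{P:coord}(b) the quadruples \eqref{E:change} are the data of all the coordinates of $u(\Dat)$. Each coordinate gives an isomorphism by Proposition \ref{P:coord}(a). Conversely, an isomorphism fixing $A$ pulls the variable of $u(\Dat')$ back to a coordinate with datum $\Dat'$.
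\end{proof}

The corollary also justifies the definitions in the introduction. Taking $\gamma=1$, $g=1$ and $(\Theta,\chi)=(0,0)$ shows that the pairs $(\Phi(t),\partial t)$ lie in $\EL(B,A)$. Taking $t=0$ shows that the additive action \eqref{E:action} preserves $\EL(B,A)$. By \eqref{E:typeiso}, it carries $(\Phi(t),\partial t)$ to $(\Phi(t'),\partial t')$ with $t'=\gamma g(t)$. So it passes to $\HG(B,A)$, where it preserves $\HG(\fg,\fh)$ and $\HG(T)$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
By Theorem \ref{T:constr}(a), $u(T,\Theta,\chi)$ belongs to $\CH$ exactly when its primitive space is $\fh$. By Theorem \ref{T:constr}(c), this means that $\chi\notin\cobo$, that is, that the class of $(\Theta,\chi)$ lies in $\HG(T)$.

Let $H\in\CH$ and put $\fh=\Prim(H)$. Then $A=u(\fh)\subset H$ and $\dim H=p\dim A$. Lemma \ref{L:conn}(a) gives $x\in H^+\setminus A$ with $\partial x\in A\otimes A$. Since $A\otimes A$ is commutative,
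\begin{equation}\label{E:comm}
\partial[x,h]=[\partial x,\Delta(h)]=0\qquad(h\in\fh).
\end{equation}
Hence $[x,\fh]\subseteq\Prim(H)=\fh$, and $x$ is a coordinate. By Proposition \ref{P:coord}(a), $H$ is isomorphic to some $u(T,\Theta,\chi)$.

Now take two members $u(T,\Theta,\chi)$ and $u(T',\Theta',\chi')$ of $\CH$. An isomorphism between them restricts to an isomorphism $g:\fh\to\fh'$ of primitive spaces. So they are isomorphic exactly when $(\lambda',\delta',\Theta',\chi')$ equals \eqref{E:change} for some $g$, $\gamma$ and $t$. Equality of the first two entries says that $(\gamma,g)$ is an isomorphism $T\to T'$. Thus the type is unique up to isomorphism, and Corollary \ref{C:iso} with $t=0$ lets us replace it by any isomorphic type. When $T'=T$, equality of the last two entries for some $t$ says that $(\gamma,g)$ carries the class of $(\Theta,\chi)$ to that of $(\Theta',\chi')$. This proves the theorem.
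\end{proof}

\section{Extensions of Hopf algebras}\label{S:ext}
We keep $n=1$, so that $\dim B=p$ and $\Prim(B)=kz$. Two extensions of $A$ by $B$ are \emph{equivalent} if some isomorphism between them induces the identity on $A$ and on $B$. We need one more standard fact, a consequence of the Nichols--Zoeller theorem \cite[Theorem 3.1.5, Proposition 3.4.3]{Mo}. Every extension satisfies
\begin{equation}\label{E:exact}
\dim H=\dim A\cdot\dim B,\qquad A=\{y\in H\mid(1\otimes\pi)\Delta(y)=y\otimes1\}.
\end{equation}

The \emph{abelian matched pair} of an extension \cite{Ho} consists of the action and the coaction
\[
\pi(y)\rightharpoonup a=\sum y_1aS(y_2),\qquad\varrho(\pi(y))=\sum\pi(y_2)\otimes S(y_1)y_3.
\]
The extension has \emph{type $T$} if $\varrho$ is trivial and $z$ acts on $A$ by $\delta$.

\begin{lem}\label{L:type}
The extension $u(T,\Theta,\chi)$ has type $T$.
\end{lem}
\begin{proof}
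Cocentrality gives $\varrho(\pi(y))=\sum\pi(y_3)\otimes S(y_1)y_2=\pi(y)\otimes1$. Write $\chi=\sum_jb_j\otimes c_j$. The antipode axiom gives $x+S(x)+\sum_jb_jS(c_j)=0$. As $A$ is commutative,
\[
z\rightharpoonup a=xa+aS(x)+a\sum_jb_jS(c_j)=xa-ax=\delta(a).\qedhere
\]
\end{proof}

In particular, every $H\in\CH$ is a cocentral extension of $u(\Prim(H))$, and its type in Theorem \ref{T:main} is the type of this extension, as in \cite{Wa2}.

\begin{proof}[\textbf{Proof of Theorem \ref{T:ext} (b)}]
Let $H$ be an extension of type $T$. A simple subcoalgebra $C$ of $H$ is a right $B$-comodule under $(1\otimes\pi)\Delta$. Since $B$ is connected, $C$ contains a nonzero coinvariant element. By \eqref{E:exact}, $C\cap A\ne0$, so $C\subseteq A$. Thus $H$ is connected, and Lemma \ref{L:conn}(a) gives $x\in H^+\setminus A$ with $\partial x\in A\otimes A$.

Any $y\in H^+$ with $\partial y\in A\otimes A$ satisfies
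\[
(1\otimes\pi)\Delta(y)=y\otimes1+1\otimes\pi(y).
\]
So $\pi(y)$ is primitive, and by \eqref{E:exact} it vanishes exactly when $y\in A$. Taking $y=x$, we may rescale $x$ so that $\pi(x)=z$. For $h\in\fh$, the element $y=[x,h]$ is primitive by \eqref{E:comm} and is killed by $\pi$, so it lies in $\Prim(A)=\fh$. Hence $x$ is a coordinate.

Applying $\pi$ to the relation for $x^p$ shows that the first entry of $\Dat(x)$ is the scalar $\lambda$ of $T$. The isomorphism $u(\Dat(x))\to H$ is then an equivalence of extensions, and by Lemma \ref{L:type} the second entry is the derivation $\delta$ of $T$. So the extensions of type $T$ are, up to equivalence, the $u(T,\Theta,\chi)$.

By Proposition \ref{P:coord}(a), an equivalence $u(T,\Theta',\chi')\to u(T,\Theta,\chi)$ amounts to a coordinate of the target that maps to $z$ and has datum $(\lambda,\delta,\Theta',\chi')$. The coordinates that map to $z$ are the $x+t$ with $t\in A^+$. By Proposition \ref{P:coord}(b), an equivalence therefore exists exactly when $(\Theta,\chi)-(\Theta',\chi')=(\Phi(t),\partial t)$ for some $t$.
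\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ext} (a)}]
Let $\fl$ be a restricted Lie algebra extension of $\fh$ by $\fg$ inducing $\rho$. A lift $x\in\fl$ of $z$ is a coordinate of $u(\fl)$ with datum of the form $(\lambda,\delta,\Theta,0)$. So $u(\fl)$ is an extension of type $T$ whose class lies in $\HG(\fg,\fh)$.

Conversely, every class in $\HG(\fg,\fh)$ has a representative $(\Theta,0)$. By \eqref{E:rel}, the primitive space of $u(T,\Theta,0)$ is $\fl=\fh\oplus kx$. This is an extension of $\fh$ by $\fg$ inducing $\rho$, and $u(\fl)=u(T,\Theta,0)$ by dimension. The functors $u$ and $\Prim$ preserve equivalences of extensions, and $\Prim(u(\fl))=\fl$. The assertion now follows from (b).
\end{proof}

\end{document}
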